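\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Rotating Black Holes without Axial Symmetry\\[.3cm]
in 4- and 5-Dimensional Gauged Supergravity}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript

\vspace{.8cm}
{\bf Abstract}
\end{center}
\begin{quotation}
{\small We construct, in closed form, supersymmetric asymptotically-flat black holes in 4 and 5 dimensions which have non-vanishing angular momentum and whose only Killing vector is the generator of time translations. They solve the SU$(2)$-gauged ST$[2,6]$ supergravities and carry dyonic multi-instanton hair. The horizon is a single sphere across which all the fields are analytic, and in 5 dimensions the two angular momenta are independent. We also prove that the exterior of a black hole of this class is globally hyperbolic whenever the horizon area is positive, whatever the instanton.}
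\end{quotation}

\tableofcontents

\section{Introduction}

Black holes in equilibrium tend to have more symmetry than is put in by hand. The rigidity theorem \cite{Hawking,HIW} provides an axial Killing vector whenever an analytic, stationary black hole has a non-degenerate horizon with non-zero angular velocity. Supersymmetric asymptotically-flat black holes are not covered by it: their horizons have no angular velocity even when, as in the BMPV solution \cite{BMPV}, the spacetime has angular momentum. (We call them ``rotating'' in this case, as is customary.) One may therefore ask whether they need an axial symmetry at all.

The obstacle to removing it has been the horizon. In 5 dimensions, deformed black rings \cite{BW} and finite collections of extremal black holes fail in general to be smooth there \cite{HR,Welch,CR}. Katona and Lucietti \cite{KL} obtained smooth black holes with one axial Killing vector instead of two, and these are the least symmetric smooth 5-dimensional examples known to us. In 4 dimensions, the bound states of Ref.~\cite{Denef} can rotate without an axis of symmetry, but they have several horizons. Single asymptotically-flat black holes without continuous spatial symmetries have been found perturbatively or numerically, but those examples are static \cite{RW,HeRa}.

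Non-Abelian fields offer a smooth source of angular momentum, the dyonic instanton \cite{LT}. Its gravitational field was found in Ref.~\cite{ETZ} for 't~Hooft instantons, and by Kim and Lee \cite{KimLee} for the general Atiyah-Drinfeld-Hitchin-Manin (ADHM) instanton. These are horizonless solutions. Kim and Lee checked the absence of closed timelike curves (CTCs) in a circular 2-instanton example and conjectured it in general. Ort\'{\i}n and Ruip\'erez \cite{OR} placed a black hole at the center of one dyonic instanton. Their solution D2 is a 5-dimensional black hole with two independent angular momenta or, on Taub-NUT space, a 4-dimensional rotating black hole that evades the Abelian no-go theorem of Ref.~\cite{BMO}. It has two axial Killing vectors in $d=5$ and one in $d=4$, and the inequalities that make its exterior regular and causal were examined numerically.

In this paper we show that the same theories contain rotating black holes with \emph{no} axial symmetry, in both dimensions, with a connected analytic horizon and a globally hyperbolic exterior. As far as we know, no asymptotically-flat black hole with these properties was known. Causality follows from a pointwise inequality obeyed by every dyonic instanton. This inequality also proves the absence of CTCs in the solution D2 and, for the models considered here, the conjecture of Ref.~\cite{KimLee}. For the horizon we borrow an observation of Welch \cite{Welch} and of Candlish and Reall \cite{CR}: a 5-dimensional extremal horizon is analytic if the surrounding sources have no odd multipoles. Their sources were other black holes, whose own horizons remain non-smooth if they are finite in number. Ours are instantons, which are smooth everywhere.

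The plan of the paper is the following. Section~\ref{sec-setup} collects the equations to be solved. In Section~\ref{sec-hair} we solve them for an arbitrary instanton, derive the inequality and present an explicit 4-instanton family. The black holes are built and analyzed in Section~\ref{sec-bh}, and we conclude in Section~\ref{sec-disc}.

\section{The general set up}
\label{sec-setup}

\subsection{Supersymmetric solutions of the SU$(2)$-gauged ST$[2,6]$ model}

We use the theory and conventions of Ref.~\cite{OR}, in units in which the gauge coupling constant is 1. The theory is $\mathcal{N}=1,d=5$ supergravity with 5 vector multiplets and $C_{0xy}=\frac16\eta_{xy}$, $\eta=\diag(+----)$, and the last three vectors gauge SU$(2)$. A supersymmetric solution of all its equations of motion is obtained \cite{BO} from a hyperK\"ahler metric $d\sigma^2$, together with functions $Z_I$ and 1-forms $\hat A^I,\omega$ on it that satisfy
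\begin{equation}
\hat F^I=\star\hat F^I\,,\qquad
\hat{\fD}^2Z_I=\tfrac16C_{IJK}\hat F^J_{mn}\hat F^K_{mn}\,,\qquad
d\omega+\star d\omega=\sqrt3\,Z_I\hat F^I\,.
\end{equation}
We set the Abelian $\hat A^I$ to zero, suppress the SU$(2)$ index $A=1,2,3$ and write
\begin{equation}
Z_0=\tfrac1{18}\cZ\,,\qquad Z_1\pm Z_2=\tfrac2{\sqrt3}L_\pm\,,\qquad
Z_{A+2}=\tfrac2{\sqrt3}\Phi^A\,,\qquad W\equiv L_+L_--\Phi^2\,.
\end{equation}
With $|\hat F|^2\equiv\frac12\hat F_{mn}\cdot\hat F_{mn}$, the equations become
\begin{gather}
\hat F=\star\hat F\,,\qquad \hat{\fD}^2\Phi=0\,,\qquad\nabla^2L_\pm=0\,,\label{eq:bps1}\\
\nabla^2\cZ=-|\hat F|^2\,,\qquad d\omega+\star d\omega=2\,\Phi\cdot\hat F\,.\label{eq:bps2}
\end{gather}
The physical fields are the scalars $Z_x/Z_0$ and
\begin{gather}
ds^2=f^2(dt+\omega)^2-f^{-1}d\sigma^2\,,\qquad f^{-3}=\cZ W\,,\label{eq:metric}\\
A^0=-\frac{6\sqrt3}{\cZ}(dt+\omega)\,,\quad
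A^1\pm A^2=-\frac{L_\mp}{W}(dt+\omega)\,,\quad
A=\frac{\Phi}{W}(dt+\omega)+\hat A\,.\label{eq:vectors}
\end{gather}
They are regular wherever the building blocks are and $\cZ,L_\pm,W>0$.

\subsection{Gibbons-Hawking spaces and dimensional reduction to $d=4$}

Take a Gibbons-Hawking metric
\begin{equation}
d\sigma^2=H^{-1}(d\eta+\chi)^2+H\,dy^idy^i\,,\qquad d\chi=\star_3dH\,,\label{eq:GH}
\end{equation}
and $\eta$-independent fields $\hat A=H^{-1}\varphi\,(d\eta+\chi)+\breve A$, $\omega=\omega_5(d\eta+\chi)+\breve\omega$. Eqs.~(\ref{eq:bps1}) and (\ref{eq:bps2}) are then equivalent to \cite{MOR,OR}
\begin{gather}
\star_3\breve F=-\breve{\fD}\varphi\,,\qquad
\breve{\fD}^2\Phi+\varphi\times(\varphi\times\Phi)=0\,,\label{eq:3d1}\\
\cZ=L-\varphi^2/H\,,\qquad\omega_5=M+\varphi\cdot\Phi/H\,,\label{eq:3d2}\\
\star_3d\breve\omega=HdM-MdH+\varphi\cdot\breve{\fD}\Phi-\Phi\cdot\breve{\fD}\varphi\,,\label{eq:3d3}
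\end{gather}
with $L,L_\pm,M$ harmonic on $\mathbb{E}^3$. The function $H$ does not occur in Eqs.~(\ref{eq:3d1}), so their solutions can be moved from one Gibbons-Hawking space to another, an idea due to Kronheimer \cite{Kron}.

Reduction along $\eta$ gives a supersymmetric solution of the SU$(2)$-gauged ST$[2,6]$ model of $\mathcal{N}=2,d=4$ supergravity \cite{MOR,OR}. The metrics are related by
\begin{gather}
ds^2=\ell^{-1}ds^2_{(4)}-\ell^2\left[d\eta+\chi-e^{4U}H^2\omega_5(dt+\breve\omega)\right]^2,\qquad \ell=e^{-2U}f/H\,,\label{eq:KK}\\
ds^2_{(4)}=e^{2U}(dt+\breve\omega)^2-e^{-2U}dy^idy^i\,,\qquad
e^{-4U}=H\cZ W-(H\omega_5)^2\,.\label{eq:4dmetric}
\end{gather}

\section{Dyonic multi-instanton solutions}
\label{sec-hair}

In this section the base space is $\mathbb{E}^4$ and all the fields are smooth on it. We denote the instanton by $\cA$ and its field strength by $\cF$. We denote by $u$ and $\varpi$ the solutions of Eqs.~(\ref{eq:bps2}) for $\cZ$ and $\omega$ that vanish at infinity.

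\subsection{The vector and scalar fields}

We write points as quaternions $x=x_me_m$, with $e_m=(1,\qi,\qj,\qk)$ and $\rho=|x|$, and SU$(2)$ triplets as imaginary quaternions. Every instanton of charge $k$ is obtained \cite{ADHM} from a row $\Lambda$ of $k$ quaternions and a symmetric quaternionic $k\times k$ matrix $X=X_me_m$ such that
\begin{equation}
R\equiv\Delta^\dagger\Delta\,,\qquad\text{where}\quad
\Delta\equiv\begin{pmatrix}\Lambda\\ Y\end{pmatrix},\quad Y=Y_me_m\equiv X-x\,,
\end{equation}
is real and invertible for all $x$. Let $N(x)$ be a unit vector with $\Delta^\dagger N=0$, and define $G=R^{-1}$, $B=\binom{0}{1_k}$ and $\Pi=NN^\dagger=1-\Delta G\Delta^\dagger$. The following results are standard; see Refs.~\cite{DHKM,LT} and, for the last one, Ref.~\cite{Osborn}.
\begin{enumerate}
\item The connection $\cA=2N^\dagger dN$ has the selfdual field strength
\begin{equation}
\cF=2N^\dagger B\,G\,dx\wedge d\bar x\,B^\dagger N\,.\label{eq:F}
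\end{equation}
\item The regular solution of $\fD^2\Phi=0$ with asymptotic value $v=v_1\qi+v_2\qj+v_3\qk$ is
\begin{equation}
\Phi=N^\dagger\cV N\,,\qquad\cV=\diag(v,\Gamma)\,,
\end{equation}
where $\Gamma$ is the unique real antisymmetric matrix satisfying
\begin{equation}
\{R(0),\Gamma\}-2X_m\Gamma X_m=2\re(\Lambda^\dagger v\Lambda)\,.\label{eq:Gamma}
\end{equation}
\item The equation $\nabla^2u=-|\cF|^2$ is solved by
\begin{equation}
u=\nabla^2\log\det R\,.\label{eq:u}
\end{equation}
\end{enumerate}
At large $\rho$ one may take $N\sim(1-\Lambda\Lambda^\dagger/2\rho^2,\;x\Lambda^\dagger/\rho^2)$. Hence
\begin{equation}
u\sim\frac{4k}{\rho^2}\,,\qquad w\equiv|v|^2-\Phi\cdot\Phi\sim\frac{w_0}{\rho^2}\,,\qquad
w_0=2\left(|v|^2\Lambda\Lambda^\dagger-v\cdot\Lambda\Gamma\Lambda^\dagger\right).\label{eq:w}
\end{equation}

\subsection{The 1-form $\varpi$}

The equation for $\varpi$ was solved for general ADHM data, and the angular momentum was computed, in Ref.~\cite{KimLee}. Its regular solution with decaying $d\varpi$ is unique up to an exact form, because a closed antiselfdual 2-form has harmonic components. We need it in the gauge $\partial_m\varpi_m=0$, and we are going to check that in this gauge it reads
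\begin{equation}
\varpi_me_m=-e_n\partial_n\Omega\,,\qquad\Omega\equiv\tr(G\,\Delta^\dagger\cV\Delta)\,.\label{eq:varpi}
\end{equation}

Eq.~(\ref{eq:Gamma}) says that $\Delta^\dagger\cV\Delta=\frac12\{R,\Gamma\}+S$, where $S$ is symmetric with imaginary entries. Thus $\Omega=\tr(GS)$ is imaginary and $\partial_m\varpi_m=-\re\nabla^2\Omega=0$. We also have
\begin{equation}
\partial_mG=2GY_mG\,,\qquad\partial_mS=-\im(\bar e_me_n)\,[\Gamma,X_n]\,,\qquad\partial_m\partial_nS=0\,.
\end{equation}
Define
\begin{equation}
T_{mn}=\tr\left(\{G,\Gamma\}Y_mGY_n\right),\qquad
\Sigma=e_m\tr(SGY_mGY_nG)\,\bar e_n\,.
\end{equation}
By transposition, the first trace is antisymmetric in $m,n$ and the second is symmetric. For a 2-form $\beta$, the quaternion $\langle\beta\rangle\equiv\frac12\beta_{mn}e_m\bar e_n$ vanishes if and only if $\beta$ is antiselfdual. We must therefore show that $\langle d\varpi\rangle=\langle\Phi\cdot\cF\rangle$.

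Let us start with the source. Eq.~(\ref{eq:F}) gives $\Phi\cdot\cF=-2\re(\mathcal{G}\,dx\wedge d\bar x)$ with $\mathcal{G}=\tr(B^\dagger\Pi\cV\Pi B\,G)$, so that $\langle\Phi\cdot\cF\rangle=8\mathcal{G}$. From $\Pi B=B-\Delta G\bar Y$ we get
\begin{equation}
B^\dagger\Pi\cV\Pi B=\Gamma-\{\Gamma,YG\bar Y\}+\tfrac12Y\{G,\Gamma\}\bar Y+YGSG\bar Y\,,
\end{equation}
and, taking the trace with $G$,
\begin{equation}
\langle\Phi\cdot\cF\rangle=8\Sigma-12\,T_{mn}e_m\bar e_n\,.\label{eq:source}
\end{equation}

On the other hand, $\langle d\varpi\rangle=e_m(\partial_m\partial_l\Omega)\bar e_l$. Since
\[
\partial_m\partial_lG=4GY_mGY_lG+4GY_lGY_mG-2\delta_{ml}G^2
\]
and $e_mq\bar e_m=0$ for imaginary $q$, the terms with both derivatives on $G$ give $8\Sigma$. For the other two, let $P_{mn}=\tr(GY_mG[\Gamma,Y_n])$, which obeys $P_{mn}-P_{nm}=-2T_{mn}$. Using $\im(\bar e_le_n)\bar e_l=-3\bar e_n$ and $e_m\im(\bar e_me_n)=3e_n$, they add up to
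\begin{equation}
6P_{mn}e_m\bar e_n-6P_{ln}e_n\bar e_l=-12\,T_{mn}e_m\bar e_n\,.
\end{equation}
This reproduces Eq.~(\ref{eq:source}) and proves Eq.~(\ref{eq:varpi}).

At large $\rho$ we have $G=\rho^{-2}+2x_mX_m\rho^{-4}+O(\rho^{-4})$, which leads to
\[
\Omega=\rho^{-2}\tr(\Lambda^\dagger v\Lambda)+\rho^{-4}\,\bar x\tr(X\Gamma\bar X)\,x+O(\rho^{-3})\,.
\]
With $e_nqe_n=-2\bar q$, we find
\begin{equation}
\varpi_me_m=\frac{J_Lx+xJ_R}{\rho^4}+O(\rho^{-4})\,,\qquad
J_L=-2\tr(X\Gamma\bar X)\,,\quad J_R=2\tr(\Lambda^\dagger v\Lambda)\,.\label{eq:JLR}
\end{equation}

\subsection{A pointwise bound on $\varpi$}
\label{sec-bound}

We take the divergence of $d\varpi+\star d\varpi=2\Phi\cdot\cF$ and use $\partial_m\varpi_m=0$ and $\fD_m\cF_{mn}=0$. Together with the equations for $u$ and $\Phi$, this gives the Poisson equations of Ref.~\cite{ETZ}:
\begin{equation}
\nabla^2u=-|\cF|^2\,,\qquad\nabla^2w=-2\,\fD_m\Phi\cdot\fD_m\Phi\,,\qquad
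\nabla^2\varpi_n=2\,\fD_m\Phi\cdot\cF_{mn}\,.
\end{equation}
The key observation is that their sources combine into a perfect square. Selfduality implies $\cF_{mp}\cdot\cF_{mq}=\frac12|\cF|^2\delta_{pq}$. Therefore, for any real constants $\alpha,\beta$ and any constant unit vector $\nu$,
\begin{equation}
-\nabla^2\left(\alpha^2u+2\alpha\beta\,\varpi_n\nu_n+\beta^2w\right)
=2\sum_m\left|\alpha\,\cF_{mn}\nu_n-\beta\,\fD_m\Phi\right|^2\ge0\,.
\end{equation}
The function in parentheses is smooth on $\mathbb{E}^4$ and tends to zero at infinity, so by the minimum principle it is non-negative. As $\alpha,\beta,\nu$ are arbitrary, at every point
\begin{equation}
u\ge0\,,\qquad w\ge0\,,\qquad|\varpi|^2\le u\,w\,.\label{eq:bound}
\end{equation}

The argument does not use the ADHM form of the fields. It holds for any compact gauge group, provided that $\cF=O(\rho^{-4})$ and $\Phi\cdot\Phi\to|v|^2$. In that generality one takes $u$ and a selfdual 2-form $b_{mn}$ to be the Newtonian potentials of $|\cF|^2$ and $\Phi\cdot\cF_{mn}$, and sets $\varpi_n=-2\partial_mb_{mn}$.

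\subsection{Symmetric instantons}
\label{sec-sym}

\subsubsection*{Even instantons}

We call the data \emph{even} if there is an $O\in\mathrm{O}(k)$ with $O^2=1$, $\Lambda O=\Lambda$ and $OXO=-X$. In that case $\Delta(-x)=V\Delta(x)O$ with $V=\diag(1,-O)$, and $V$ commutes with $\cV$ because $\Gamma$ is unique. $V$ squares to 1 and preserves the quaternionic line spanned by $N(0)$, so $VN(0)=\pm N(0)$.

Near the origin we can use the analytic gauge $N(x)=\Pi(x)N(0)/|\Pi(x)N(0)|$, in which $N(-x)=\pm VN(x)$. In this gauge the functions $\Phi,u$ and the 1-forms $\cA,\varpi$ are analytic and strictly invariant under $x\to-x$.

\subsubsection*{Circle-invariant instantons}

We call the data \emph{circle-invariant} if there is a $2\pi$-periodic subgroup $O_\psi=e^{\psi\tau}$ of SO$(k)$ with $\Lambda O_\psi=\Lambda$ and $O_\psi^TXO_\psi=e^{\qi\psi}X$. Such data are even, with $O=O_\pi$. Now $\Delta(e^{\qi\psi}x)=V_\psi\Delta(x)O_\psi^T$, where $V_\psi=\diag(1,e^{\qi\psi}O_\psi)$ commutes with $\cV$. All the fields are independent of $\psi$ in local gauges with $N(e^{\qi\psi}x)=V_\psi N(x)$.

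$\mathbb{E}^4$ has the form (\ref{eq:GH}) with
\begin{equation}
y=\tfrac14\bar x\,\qi\,x\,,\qquad r\equiv|y|=\rho^2/4\,,\qquad H=1/r\,,\qquad\partial_\eta=\pm\tfrac12\partial_\psi\,,
\end{equation}
where the sign is a matter of orientation and will play no role. We thus obtain a solution $(\breve A,\varphi,\Phi)$ of Eqs.~(\ref{eq:3d1}), with
\begin{equation}
r\varphi=\pm N^\dagger\diag(0,\qi+\tau)N\,.
\end{equation}
This expression is gauge-covariant, analytic and even at $x=0$, and $O(1/r)$ at infinity.

Let us identify the harmonic functions in Eq.~(\ref{eq:3d2}) that correspond to $u$ and to $\varpi=\varpi_5(d\eta+\chi)+\breve\omega$. The function $L=u+r\varphi^2$ is $O(1/r)$ at the origin and, by Eq.~(\ref{eq:w}), behaves as $k/r$ at infinity, so $L=k/r$. The function $M=\varpi_5-r\varphi\cdot\Phi$ is bounded and vanishes at infinity, so $M=0$. Therefore
\begin{equation}
u=\frac kr-r\varphi^2\,,\qquad\varpi_5=r\varphi\cdot\Phi\,,\qquad
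\star_3d\breve\omega=\varphi\cdot\breve{\fD}\Phi-\Phi\cdot\breve{\fD}\varphi\,.\label{eq:hopf}
\end{equation}

\subsection{A 4-instanton family}
\label{sec-family}

Let $a,b,c_1,c_2$ be positive numbers with $ab=c_1^2+c_2^2$, and take
\begin{equation}
\Lambda=(a,\,-b\qj,\,0,\,0)\,,\qquad
X=\begin{pmatrix}0&0&c_1&c_2\qi\\0&0&c_1\qj&c_2\qk\\c_1&c_1\qj&0&0\\c_2\qi&c_2\qk&0&0\end{pmatrix}.\label{eq:family}
\end{equation}
The only entries of $\Delta^\dagger\Delta$ that could fail to be real are $R_{12}=(c_1^2+c_2^2-ab)\qj$, $R_{34}=c_1c_2(\qi-\qj\qk)$ and their conjugates, and they vanish. With $a'\equiv a(a+b)$ and $b'\equiv b(a+b)$,
\begin{equation}
R=\rho^2+\begin{pmatrix}a'&0&-2c_1x_1&-2c_2x_2\\0&b'&-2c_1x_3&-2c_2x_4\\
-2c_1x_1&-2c_1x_3&2c_1^2&0\\-2c_2x_2&-2c_2x_4&0&2c_2^2\end{pmatrix}.
\end{equation}
$R$ is invertible for all $x$. Indeed, a real null vector $\zeta$ would satisfy $\Delta\zeta=0$. The first row of this equation forces $\zeta_1=\zeta_2=0$, and the second then forces $\zeta_3=\zeta_4=0$.

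The data are even, with $O=\diag(1,1,-1,-1)$. When $c_1=c_2$ they are also circle-invariant, with $O_\psi$ the rotation by $\psi$ of the last two entries.

Eq.~(\ref{eq:Gamma}) is solved by a matrix whose only non-zero entries are
\begin{equation}
\Gamma_{12}=-\Gamma_{21}=\frac{2ab\,v_2}{(a+b)^2}\,.
\end{equation}
To see this, note that for such a matrix $X_m\Gamma X_m=0$ and $\{R(0),\Gamma\}=(a+b)^2\Gamma$, while $\re(\Lambda^\dagger v\Lambda)_{12}=abv_2$. The quantities $u$, $\varpi_m$ and $\Phi\cdot\Phi=-\re\tr(\Pi\cV\Pi\cV)$ are now explicit rational functions of $x$. Eqs.~(\ref{eq:w}) and (\ref{eq:JLR}) give
\begin{align}
J_R&=2(a^2-b^2)(v_1\qi+v_3\qk)+2(a^2+b^2)v_2\qj\,,\label{eq:JR}\\
J_L&=\frac{8ab\,(c_1^2-c_2^2)}{(a+b)^2}\,v_2\qj\,,\label{eq:JL}\\
w_0&=2(a^2+b^2)|v|^2-\frac{8a^2b^2v_2^2}{(a+b)^2}\,.\label{eq:w0}
\end{align}

We will also need the quadratic term $u_2$ of the Taylor series of $u$ at the origin. Up to a factor that depends only on $\rho$,
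\begin{equation}
\det R\propto1-\sum_mp_m(\rho^2)\,x_m^2+\frac{4(x_1x_4-x_2x_3)^2}{a'b'}+O(\rho^6)\,.
\end{equation}
Here $p_1(s)=4c_1^2/[(s+a')(s+2c_1^2)]$, and $p_2,p_3,p_4$ follow from it by the replacements $c_1\to c_2$, $a'\to b'$, and both, respectively. We apply $\nabla^2$ to the quartic part of the logarithm. Up to a constant independent of $m$, the coefficient of $x_m^2$ in $u_2$ is
\[
-16\,\frac{dp_m}{ds}-2p_m\sum_np_n-4p_m^2\qquad\text{at }s=0\,.
\]
For $m=1$ this equals $16/(a'c_1^2)-16/(a'b')$, and the other cases follow by the same replacements. Thus
\begin{equation}
u_2=\frac{16}{a+b}\left(\frac{x_1^2}{ac_1^2}+\frac{x_2^2}{ac_2^2}+\frac{x_3^2}{bc_1^2}+\frac{x_4^2}{bc_2^2}\right)+\text{const}\cdot\rho^2\,.\label{eq:u2}
\end{equation}

\section{Rotating black holes}
\label{sec-bh}

We now add a black hole at $x=0$. The base space is (\ref{eq:GH}) with
\begin{equation}
H=h+1/r\,,\qquad h\ge0\,,
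\end{equation}
that is, $\mathbb{E}^4$ for $h=0$ and Taub-NUT space for $h>0$. The instanton is arbitrary in the first case and circle-invariant in the second. We choose
\begin{equation}
L_{0,\pm}=l_{0,\pm}+\frac{q_{0,\pm}}{r}\,,\qquad l_{0,\pm}>0\,,\quad q_{0,\pm}>0\,,\quad W_\infty\equiv l_+l_--|v|^2>0\,,\label{eq:params}
\end{equation}
and, for a constant $\mu$,
\begin{equation}
\begin{aligned}
\cZ&=L_0+\frac{u+hk}{1+hr}\,,&\qquad
\hat A&=\cA-\frac{hr}{1+hr}\,r\varphi\,(d\eta+\chi)\,,\\
\omega&=\mu H(d\eta+\chi)+\hat\omega\,,&
\hat\omega&=\varpi-\frac{hr}{1+hr}\,\varpi_5\,(d\eta+\chi)\,.
\end{aligned}\label{eq:sol}
\end{equation}
For $h=0$ we have only added to the fields of Section~\ref{sec-hair} solutions of the homogeneous equations, the term in $\mu$ being the BMPV 1-form. For $h>0$, Eq.~(\ref{eq:hopf}) shows that these fields satisfy Eqs.~(\ref{eq:3d1})--(\ref{eq:3d3}) with $L=L_0+k/r$ and $M=\mu H$. The solution D2 of Ref.~\cite{OR} corresponds to $k=1$, $X=0$.

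Causality, the horizon and the isometries can be treated for all $h$ at once. We do this first and then specialize to each dimension.

\subsection{Causal structure}
\label{sec-causal}

Let us assume that
\begin{equation}
q_0q_+q_->\mu^2\,,\qquad l_0W_\infty>\mu^2h^3\,.\label{eq:cond}
\end{equation}
The first condition is the positivity of the horizon area. The second is empty for $h=0$, and for $h>0$ it says that $e^{-4U}$ is positive at infinity, as asymptotic flatness requires.

Along a future-directed causal curve of the metric (\ref{eq:metric}),
\begin{equation}
dt\ge\left(\sqrt{\cZ W}-|\omega|_\sigma\right)d\sigma\,,\label{eq:cone}
\end{equation}
where $|\cdot|_\sigma$ is the norm of the base space. We bound the contributions of the hair and of the harmonic functions separately.

For the hair, the norm of $\hat\omega$ is related to the flat norm of $\varpi$ by $|\hat\omega|_\sigma^2=|\varpi|^2/(1+hr)$. Eq.~(\ref{eq:bound}) then gives $\cZ\ge L_0$ and $|\hat\omega|_\sigma^2\le(\cZ-L_0)w$. Moreover $W=(L_+L_--|v|^2)+w>0$, so all the fields are regular for $r>0$. The Cauchy-Schwarz inequality yields
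\begin{equation}
\sqrt{\cZ W}\ge\sqrt{L_0(L_+L_--|v|^2)}+|\hat\omega|_\sigma\,.
\end{equation}

For the harmonic functions, $L_+L_--|v|^2\ge(\sqrt{W_\infty}+\sqrt{q_+q_-}/r)^2$, and H\"older's inequality gives
\begin{equation}
L_0(L_+L_--|v|^2)\ge\left[(l_0W_\infty)^{1/3}+(q_0q_+q_-)^{1/3}/r\right]^3.
\end{equation}
The term $\mu H(d\eta+\chi)$ has norm $(|\mu|^{2/3}H)^{3/2}$. Using $\alpha^{3/2}-\beta^{3/2}\ge(\alpha-\beta)^{3/2}$ for $\alpha\ge\beta\ge0$, we arrive at
\begin{equation}
\sqrt{\cZ W}-|\omega|_\sigma\ge
\left[(l_0W_\infty)^{1/3}-|\mu|^{2/3}h+\frac{(q_0q_+q_-)^{1/3}-|\mu|^{2/3}}{r}\right]^{3/2}.\label{eq:main}
\end{equation}

By Eq.~(\ref{eq:cond}), the right-hand side is at least $\delta\,(1+1/r)^{3/2}$ for some $\delta>0$. Hence $t$ increases strictly along causal curves and there are no CTCs. Furthermore, the metric $(1+1/r)^3d\sigma^2$ is complete on $r>0$. A causal curve on which $t$ stays bounded to the future or to the past has finite length in this metric in that direction, and so it has an endpoint. Every inextendible causal curve of the region $r>0$ therefore meets each hypersurface of constant $t$ exactly once.

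Summarizing, \emph{under the conditions (\ref{eq:params}) and (\ref{eq:cond}), the region $r>0$ is regular and globally hyperbolic, for any instanton.} For $h>0$ the same is true of the 4-dimensional metric, because $\partial_\eta$ is spacelike and causal curves of $ds^2_{(4)}$ lift horizontally to causal curves of (\ref{eq:KK}).

If we set $h=\mu=q_{0,\pm}=0$, Eq.~(\ref{eq:main}) holds on all of $\mathbb{E}^4$ with the constant right-hand side $\sqrt{l_0W_\infty}$. The horizonless solutions of Ref.~\cite{KimLee} are thus globally hyperbolic too. By the last paragraph of Section~\ref{sec-bound}, this proves the conjecture made there in the models with $C_{0xy}=\frac16\eta_{xy}$, for any compact gauge group.

\subsection{The horizon}
\label{sec-horizon}

Let the instanton be even and let $\mu=0$. Our extension follows the method of Refs.~\cite{HH,CR}.

Write $x=2\sqrt r\,\hat x$ with $\hat x\in S^3$. An even analytic function of $x$ is an analytic function of $(r,\hat x)$ on $(-\epsilon,\epsilon)\times S^3$, and it is independent of $\hat x$ at $r=0$. An analytic 1-form invariant under $x\to-x$ has components $\sqrt r\,\beta_m(r,\hat x)$ with $\beta_m$ analytic. It equals $\beta_m(\hat x_mdr+2r\,d\hat x_m)$, and so it is analytic in $(r,\hat x)$ as well.

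By Section~\ref{sec-sym}, the fields $\Phi$, $\hat A$, $\omega$, $r\cZ$ and $r^2W$ are therefore analytic at $r=0$, where the last two take the values $q_0$ and $q_+q_-$. It follows that $f/r$ is analytic and positive there. Since $\Phi$ enters $r^2W$ only through $r^2\Phi\cdot\Phi$, we have
\begin{equation}
r^4H\cZ W=q_0q_+q_-+\kappa_1r+\kappa_2r^2+q_+q_-\,r\,u_2(x)+O(r^3)\,,\label{eq:near}
\end{equation}
with constant $\kappa_{1,2}$. The angles first appear at order $r^2$, through $r\,u_2$. Thus
\begin{equation}
\cN\equiv\sqrt{H\cZ W}=\frac{\cN_0}{r^2}+\frac{\cN_1}{r}+\cN_2(r,\hat x)\,,
\end{equation}
with $\cN_0>0$ and $\cN_1$ constant and $\cN_2$ analytic.

Define a new time coordinate by $dt'=dt+(\cN_0/r^2+\cN_1/r)dr$. The 1-form
\begin{equation}
\vartheta\equiv dt+\omega+\cN dr=dt'+\omega+\cN_2\,dr
\end{equation}
is analytic, and the metric becomes
\begin{equation}
ds^2=f^2\vartheta^2-2f^2\cN\,\vartheta\,dr
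-\frac rf\left[\frac{(d\eta+\chi)^2}{1+hr}+(1+hr)\,d\Omega^2_{(2)}\right].\label{eq:ext}
\end{equation}
As $f^2\cN$ is analytic and positive, this metric is analytic and non-degenerate across $r=0$.

The scalars, proportional to $L_\pm/\cZ$ and $\Phi/\cZ$, are analytic and stay inside the scalar manifold. In the vector fields (\ref{eq:vectors}) we substitute $dt+\omega=\vartheta-\cN dr$. The SU$(2)$ field is analytic because $1/W$ and $\cN/W$ are. The Abelian fields are analytic up to constant multiples of $dr/r$, which a gauge transformation removes.

The hypersurface $r=0$ is a degenerate Killing horizon of $\partial_{t'}$. On it, the 1-form dual to $\partial_{t'}$ is $-f^2\cN dr$, so future-directed causal curves cross it only inwards. From any point with $r>0$ they can reach infinity, since $\partial_t$ is timelike there. Summarizing, \emph{for an even instanton and $\mu=0$, the hypersurface $r=0$ is an event horizon across which all the fields are analytic.} Its sections are round 3-spheres of area $16\pi^2\sqrt{q_0q_+q_-}$.

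When $h>0$, the translations of $\eta$ act on the extended spacetime with spacelike orbits near the horizon. They act on the SU$(2)$ bundle through $N(e^{\qi\psi}x)^\dagger V_\psi N(x)$, which is even and analytic. The reduction of the extension is then an analytic extension of all the 4-dimensional fields.

\subsubsection*{Why $\mu$ is set to zero}

It is instructive to look at the solution D2 with $h=0$ and $\mu\neq0$, which is the case with two independent angular momenta. Here $\Lambda=\kappa$ is the instanton size, $\cA=2\im(x\,d\bar x)/(\rho^2+\kappa^2)$ and $\Phi=O(r)$. The above argument applies to $ds^2_{(4)}$, with $e^{-2U}$ in the role of $\cN$. Eq.~(\ref{eq:KK}) then shows that the metric is analytic provided that $\eta$ is replaced by
\[
\eta'=\eta+\gamma\log r\,,\qquad\gamma=\frac{\mu}{\sqrt{q_0q_+q_--\mu^2}}\,.
\]

In the new coordinates the SU$(2)$ connection is bounded, but its angular components along $\qj,\qk$ behave as $r^{1\mp\qi\gamma}$. The corresponding radial-angular components of the field strength behave as $r^{\mp\qi\gamma}$ and have no limit as $r\to0$. Parallel transport along the radial lines does converge, because the connection is bounded, so no choice of gauge removes this oscillation. The Yang-Mills field strength is thus bounded but discontinuous at this horizon. A similar winding is responsible for the lack of smoothness found in Ref.~\cite{HR}.

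We will therefore obtain the second angular momentum from the hair, through $J_L$, rather than from $\mu$.

\subsection{Killing vectors}
\label{sec-killing}

We keep $\mu=0$ and the instanton even. We consider either $ds^2$ with $h=0$ ($d=5$) or $ds^2_{(4)}$ with $h>0$ ($d=4$), normalized so that $g_{tt}\to1$ at infinity. In both cases the metric on the space of orbits of $\xi=\partial_t$ is $g_{tt}^{-1/(d-3)}$ times the flat metric of $\mathbb{E}^{d-1}\setminus\{0\}$. We do not assume that the Killing vectors of the exterior commute with $\xi$, nor that they preserve the matter fields.

\begin{enumerate}
\item \emph{Killing vectors that commute with $\xi$.} Such a vector $K$ preserves $g_{tt}=g(\xi,\xi)$ and the orbit metric, so it projects to a Euclidean Killing vector. The projection fixes the origin, the only point at which $g_{tt}$ tends to zero, and so it is a rotation.

This rotation preserves each term of the expansion of $g_{tt}$ in $r$. By Eq.~(\ref{eq:near}), it preserves $u_2$. (In $d=4$ the term $r^4(H\omega_5)^2=r^2\varpi_5^2$ of $r^4e^{-4U}$ is $O(r^4)$ and does not interfere.) It also preserves the exterior derivative of $g(\xi,\cdot)/g_{tt}$, which is $d\omega$ or $d\breve\omega$. If the rotation vanishes, $K$ is a function times $\xi$, and Killing's equation makes the function constant.

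\item \emph{There is no Killing vector with $[\xi,K]=\xi$.} It would still project to a Killing vector of the orbit metric, but now with $K(\log g_{tt})=-2$. The projection would then be a homothety of flat space, which grows at most linearly with the distance. The gradient of $\log g_{tt}$ falls off at least as the inverse square of the distance, so $K(\log g_{tt})\to0$ at infinity. This is a contradiction.

\item \emph{There is no complex Killing vector $K\ne0$ with $[\xi,K]=zK$, $z\neq0$.} Let $\delta_s$ multiply $t$ and the Cartesian coordinates by $s$. As $s\to\infty$, the metrics $s^{-2}\delta_s^*g$ tend smoothly to the Minkowski metric on the compact set on which $|t|\le1$ and the Euclidean radius lies in $[1,2]$.

Let $K_s$ be $\delta_s^*K$ normalized to have unit $C^1$ norm on this set; this is possible because a non-trivial Killing vector cannot vanish on an open set. Its components obey $\partial_tK_s=szK_s$, so $K_s\to0$ uniformly. The Killing identity, which expresses $\nabla\nabla K$ in terms of the curvature and $K$, bounds the $C^2$ norm of $K_s$ uniformly. By the Arzel\`a-Ascoli theorem a subsequence tends to zero in $C^1$, contradicting the normalization.
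\end{enumerate}

The Killing algebra is finite-dimensional, and by the third point $[\xi,\cdot\,]$ acts nilpotently on it. If the kernel of this map is spanned by $\xi$, it consists of a single Jordan block, which has size one by the second point. Summarizing, \emph{if no infinitesimal rotation preserves both $u_2$ and $d\omega$ ($d\breve\omega$ in $d=4$), then $\partial_t$ is the only Killing vector, up to normalization.}

\subsection{5-dimensional black holes ($h=0$)}

We take $h=\mu=0$ and the instanton (\ref{eq:family}), and we normalize $l_0W_\infty=1$. The metric is
\begin{equation}
\begin{gathered}
ds^2=f^2(dt+\varpi)^2-f^{-1}dx_mdx_m\,,\\
f^{-3}=\left(L_0+\nabla^2\log\det R\right)\left(L_+L_--\Phi\cdot\Phi\right).
\end{gathered}
\end{equation}

\subsubsection*{Mass and angular momenta}

From $f^{-3}\sim1+4G_N^{(5)}\mathcal{M}/(\pi\rho^2)$ we read off the mass
\begin{equation}
\mathcal{M}=\frac{\pi}{G_N^{(5)}}\left[W_\infty(q_0+4)+l_0\left(l_+q_-+l_-q_++\tfrac14w_0\right)\right].
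\end{equation}
The rotation $x\mapsto J_Lx+xJ_R$ in Eq.~(\ref{eq:JLR}) has skew eigenvalues $|J_R|\pm|J_L|$. Up to the orientation of its two planes, the angular momenta are
\begin{equation}
\mathcal{J}_\pm=\frac{\pi}{4G_N^{(5)}}\left(|J_R|\pm|J_L|\right),
\end{equation}
with $J_R$, $J_L$ and $w_0$ given in Eqs.~(\ref{eq:JR})--(\ref{eq:w0}).

\subsubsection*{Properties of the solutions}

\begin{itemize}
\item For all the values (\ref{eq:params}) of the parameters, they are supersymmetric, asymptotically-flat black holes with a globally hyperbolic exterior and a connected analytic horizon. The entropy is $4\pi^2\sqrt{q_0q_+q_-}/G_N^{(5)}$.

\item The two angular momenta are independent. If $v_2\neq0$, varying $c_1^2-c_2^2$ at fixed $a,b,v$ changes $J_L$ but not $J_R$, the mass or the entropy. The electric charges do not change either, since they are fixed by the $\rho^{-2}$ terms of $\cZ$, $L_\pm$ and $\Phi$.

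\item If the four numbers $ac_1^2$, $ac_2^2$, $bc_1^2$, $bc_2^2$ are distinct, so are the eigenvalues of the quadratic form (\ref{eq:u2}). No infinitesimal rotation preserves it, and \emph{$\partial_t$ is the only Killing vector.}

\item An example with all these properties is $(a,b,c_1,c_2)=(5,1,2,1)$ with $v=v_2\qj\neq0$. It has $J_R=52\,v$ and $J_L=\frac{10}3v$.
\end{itemize}

\subsection{4-dimensional black holes ($h>0$)}

We now take $h>0$, $\mu=0$ and the circle-invariant instanton (\ref{eq:family}) with $c_1^2=c_2^2=ab/2$, and we normalize $hl_0W_\infty=1$. The metric is (\ref{eq:4dmetric}) with
\begin{equation}
\begin{gathered}
e^{-4U}=\left(HL_0+\frac{u+4h}{r}\right)\left(L_+L_--\Phi\cdot\Phi\right)-\frac{\varpi_5^2}{r^2}\,,\\
\breve\omega=\varpi-\varpi_5(d\eta+\chi)\,.
\end{gathered}
\end{equation}
The 1-form $\breve\omega$ is globally defined on $\mathbb{E}^3\setminus\{0\}$, so there is no NUT charge and there are no Misner strings.

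\subsubsection*{Mass and angular momentum}

The expansion $e^{-4U}\sim1+4G_N^{(4)}\mathcal{M}/r$ gives
\begin{equation}
4G_N^{(4)}\mathcal{M}=W_\infty\left[l_0+h(q_0+4)\right]+hl_0\left(l_+q_-+l_-q_++\tfrac14w_0\right).
\end{equation}
Since $J_L=0$, Eqs.~(\ref{eq:JLR}) and (\ref{eq:hopf}) give $\varphi\cdot\Phi\sim\pm J_R\cdot y/(8r^3)$ and $\star_3d\breve\omega=-d(\varphi\cdot\Phi)+O(r^{-4})$. Up to an exact form, $\breve\omega\sim\pm(J_R\times y)\cdot dy/(8r^3)$. Up to the overall orientation sign, the angular momentum vector is
\begin{equation}
\vec{\mathcal{J}}=\frac{1}{8G_N^{(4)}}\left((a^2-b^2)v_1,\;(a^2+b^2)v_2,\;(a^2-b^2)v_3\right).\label{eq:J4}
\end{equation}

\subsubsection*{Properties of the solutions}

\begin{itemize}
\item For all the values (\ref{eq:params}) of the parameters, they are supersymmetric, asymptotically-flat black holes with a globally hyperbolic exterior and a connected analytic horizon of area $4\pi\sqrt{q_0q_+q_-}$.

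\item In terms of $y^1=\frac14(x_1^2+x_2^2-x_3^2-x_4^2)$, Eq.~(\ref{eq:u2}) reads
\begin{equation}
u_2=-\frac{64\,(a-b)}{a^2b^2(a+b)}\,y^1+\text{const}\cdot r\,.
\end{equation}
If $a\neq b$, a rotation that preserves $u_2$ must be about the $y^1$ axis. One that preserves $d\breve\omega$ must fix $\vec{\mathcal{J}}$. By Eq.~(\ref{eq:J4}), these two requirements are incompatible unless $v_2=v_3=0$. Hence, \emph{for $a\ne b$ and $(v_2,v_3)\neq(0,0)$, the black hole has non-zero angular momentum and $\partial_t$ is its only Killing vector.} It is neither static nor axisymmetric.

\item An example is $(a,b,c_1,c_2)=(2,1,1,1)$ with $v=v_2\qj\ne0$. Its angular momentum is orthogonal to the axis singled out near the horizon.
\end{itemize}

\section{Discussion}
\label{sec-disc}

\subsection{Summary of the results}

We have shown that a stationary, asymptotically-flat black hole with a connected analytic horizon and non-zero angular momentum need not have any rotational symmetry, in 4 or in 5 dimensions. The examples solve the same theories as the axisymmetric black holes of Ref.~\cite{OR}. In 5 dimensions they have one Killing vector fewer than those of Ref.~\cite{KL}, which is the minimum for a stationary solution, and they carry two independent angular momenta with a Yang-Mills field that is analytic at the horizon.

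There is no conflict with the rigidity theorem. The horizon is degenerate and has no angular velocity, and the angular momentum resides in the hair.

The absence of CTCs has been proven for the whole family (\ref{eq:sol}), with any instanton number and with or without the BMPV term. The reason is the bound (\ref{eq:bound}): the rotation that a dyonic instanton produces is always dominated by its own contributions to the metric function.

\subsection{Future directions}

We have not classified the black holes of these theories. In particular, we have shown that evenness and $\mu=0$ are sufficient for an analytic horizon, but not that they are necessary. The minimum principle of Section~\ref{sec-bound} needs a smooth $\Phi$, so it does not cover the solution D1 of Ref.~\cite{OR}. Nor have we treated the models with a non-Abelian Chern-Simons term considered in Ref.~\cite{KimLee}.

All our statements refer to the two-derivative theory. It would be interesting to know whether the curvature-squared terms of the Heterotic Superstring preserve the analyticity of these horizons, and whether the last axial symmetry can also be removed in minimal supergravity.

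\end{document}
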